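\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ssm}{\setminus}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cellular resolutions of powers of edge ideals]{Minimal cellular resolutions of all powers of edge ideals and their Artinian reductions}
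\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 13F55; Secondary 05C70, 05E40, 05E45}
\keywords{Cellular resolution, edge ideal, powers of ideals, Artinian reduction, matching, fundamental group, undecidability}

\begin{abstract}
Does the edge ideal of an arbitrary graph have a minimal free resolution supported on a CW-complex, and do its powers? This was known for special families of graphs, and discrete Morse theory cannot settle it in general, because the Betti numbers depend on the field. We prove that, over every field, all powers of all quadratic monomial ideals have minimal cellular resolutions, as do their squarefree powers and the Artinian reductions of these ideals. Along the way we show that every monomial ideal has a cellular resolution whose ranks are minimal outside homological degrees $2$ and $3$. The main theorem fails for powers of cubic ideals and for symbolic powers of edge ideals. For cover ideals of graphs, the existence of a minimal cellular resolution turns out to be algorithmically undecidable.
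\end{abstract}

\maketitle

\section{Introduction}

This paper is about realizing the minimal free resolution of a monomial ideal as the chain complex of a topological space. Let $S=\KK[x_1,\ldots,x_n]$, where $\KK$ is a field. If the cells of a CW-complex are labeled compatibly by monomials of $S$, its cellular chain complex turns into a complex of free $S$-modules. Taylor~\cite{T} resolved every monomial ideal in this way using a simplex, and the general theory was set up by Bayer and Sturmfels~\cite{BS} and by Batzies and Welker~\cite{BW}.

Velasco~\cite{V} showed that a \emph{minimal} resolution need not arise from any CW-complex. Faridi, Farrokhi, Ghorbani and Yazdan Pour~\cite{FFGY} therefore asked which monomial ideals do have minimal cellular resolutions, and how close to minimal a cellular resolution can be in general. They proved that ideals with at most four generators, and their Artinian reductions, have minimal cellular resolutions. This has since been extended to five generators; see Chau~\cite{Ch} and the references there.

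Much of the work on the first question concerns edge ideals of graphs and their powers. Minimal cellular resolutions have been found for complete bipartite graphs~\cite{Vi}, Ferrers graphs~\cite{CN}, cointerval graphs~\cite{DE} and forests~\cite{BM}, for powers of edge ideals of paths~\cite{EN}, and for powers of squarefree ideals of projective dimension one~\cite{CEF}. Faridi, H\`a, Hibi and Morey~\cite{FHHM} determined which powers of edge ideals are resolved by their Scarf complexes, and Chau, H\`a and Maithani~\cite{CHM} determined which have minimal Lyubeznik resolutions. All these resolutions are independent of the field. Since the Betti numbers of an edge ideal can depend on the field~\cite{K}, no construction of this kind can reach all graphs. We show that there is nevertheless no exception.

\begin{maintheorem}[Theorem~\ref{t:main}]
Let $\KK$ be any field, let $Q\subseteq S$ be an ideal generated by monomials of degree two, for instance the edge ideal of a graph, and let $k,e_1,\ldots,e_n$ be positive integers. Then each of the ideals
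\[J=Q^k \qand I=J+(x_1^{e_1},\ldots,x_n^{e_n})\]
has a minimal cellular resolution. The same holds when $J$ is a squarefree power of $Q$.
\end{maintheorem}

To our knowledge this is new already for $k=1$. It is an existence theorem: the attaching maps come from the Hurewicz theorem, and we give no formula for them. In general the CW-complex must depend on the characteristic and cannot be regular (Remark~\ref{r:katzman}).

Instead of pruning the Taylor complex, we build a complex from the bottom up, one multidegree at a time. The only step that can cost extra cells is killing the fundamental group of an upper Koszul complex. This gives an answer to the second question of~\cite{FFGY}: \emph{every monomial ideal has a cellular resolution whose ranks are the Betti numbers in all homological degrees other than $2$ and $3$} (Theorem~\ref{t:near}). There is no excess when the fundamental groups are free. The heart of the paper is a proof, by matching theory, that they are free for all powers of quadratic monomial ideals.

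The Main Theorem does not extend to the neighboring classes of ideals. Over every field, it fails for all large powers of a certain squarefree cubic ideal, and for a symbolic power of the edge ideal of a chordal graph (Theorem~\ref{t:sharp}). For the Alexander duals of edge ideals the contrast is greater still: \emph{no algorithm decides whether the cover ideal of a graph has a minimal cellular resolution} (Theorem~\ref{t:undecidable}). So the first question of~\cite{FFGY} has no effective answer for monomial ideals at large.

Our construction is a multigraded version of the classical construction of minimal cell structures on simply connected spaces~\cite[Section~4.C]{H}. It may be compared with the theorem of Clark and Tchernev~\cite{CT} that minimal resolutions are always supported on homology CW-posets. The idea that a non-spherical homology class obstructs cellularity, on which our negative results rest, is Velasco's~\cite{V}.

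Here is the plan of the paper. Section~\ref{s:prelim} collects what we need about cell complexes, resolutions and matchings. In Section~\ref{s:attach} we construct the nearly minimal resolution and reduce the Main Theorem to a question about fundamental groups. Section~\ref{s:near-perfect} settles the hardest case of that question, and Section~\ref{s:main} completes the proof. The negative results are in Section~\ref{s:negative}. In Section~\ref{s:invariants} we draw consequences for Betti numbers and decide when one complex works for all fields.

\section{Preliminaries}\label{s:prelim}

All complexes and graphs are finite, all graphs are simple, and all ideals are nonzero.

\subsection{Simplicial and cell complexes}
A space is {\bf acyclic} over a ring if it is nonempty and its reduced homology with coefficients in that ring vanishes. Simply connected spaces are nonempty and connected. For a CW-complex $Y$, let $\Pi(Y)$ be the free product of the fundamental groups of the components of $Y$. It is free if and only if each of these groups is free. The {\bf weight} $w(\Pi)$ of a group $\Pi$ is the least number of elements whose normal closure is $\Pi$.

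Suppose a vertex $v$ of a simplicial complex $\Delta$ is joined by an edge to every other vertex. These edges form a spanning tree, so $\pi_1(\Delta)$ has generators $g_{xy}$, one for each ordered pair with $\{x,y\}\in\Delta$, and defining relations
\begin{equation}\label{e:edgepath}
g_{vx}=g_{xx}=1,\qquad g_{yx}=g_{xy}^{-1},\qquad g_{xy}g_{yz}=g_{xz}\ \text{ for } \{x,y,z\}\in\Delta.
\end{equation}

We need the following standard forms of the nerve theorem (compare~\cite{Bj2}) and of the Hurewicz theorem.

\begin{lemma}[{\bf Nerves}]\label{l:nerve}
Let $R$ be a field or $\ZZ$. Let a CW-complex $Y$ be a finite union of subcomplexes $Y_i$, all of whose nonempty intersections $Y_\sigma=\bigcap_{i\in\sigma}Y_i$ are acyclic over $R$, and let $N$ be the nerve of this cover. Then some map $Y\to N$ induces an isomorphism on homology with coefficients in $R$. If the nonempty $Y_\sigma$ are also simply connected, then $\Pi(Y)\cong\Pi(N)$.
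\end{lemma}

\begin{proof}
Let $Y'\subseteq Y\times N$ be the union of the spaces $Y_\sigma\times\sigma$ over the nonempty faces $\sigma$ of $N$. This is the homotopy colimit of the cover, and the projection $Y'\to Y$ is a homotopy equivalence~\cite[Section~4.G]{H}. Add the simplices of $N$ one at a time, in order of dimension. When $\sigma$ is attached along $\partial\sigma$, the preimage in $Y'$ grows by $Y_\sigma\times\sigma$, attached along $Y_\sigma\times\partial\sigma$. The two assertions follow for the projection $Y'\to N$, by the five lemma and by van Kampen's theorem respectively.
\end{proof}

\begin{lemma}[{\bf Spherical classes}]\label{l:hurewicz}
Let $Y$ be a simply connected CW-complex and $j\geq2$. If $\widetilde H_i(Y;\KK)=0$ for all $i<j$, then $H_j(Y;\KK)$ has a basis represented by maps from the $j$-sphere to $Y$.
\end{lemma}

\begin{proof}
For $i<j$ the group $\widetilde H_i(Y;\ZZ)$ is finite, of order invertible in $\KK$. By Serre's Hurewicz theorem modulo this class of groups~\cite{Se}, the cokernel of $\pi_j(Y)\to H_j(Y;\ZZ)$ is in the same class. Moreover $H_j(Y;\KK)=H_j(Y;\ZZ)\otimes\KK$ by universal coefficients. So the image of $\pi_j(Y)$ spans $H_j(Y;\KK)$.
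\end{proof}

\subsection{Cellular resolutions}
As in \cite{BW,V,FFGY}, our CW-complexes need not be regular.

\begin{definition}
A {\bf labeled CW-complex} is a CW-complex $X$ with a monomial $\m_c\in S$ assigned to each cell $c$, such that for every monomial $\bu$ the union $X_{\leq\bu}$ of the cells with $\m_c\mid\bu$ is a subcomplex. Its {\bf homogenized chain complex} is the free $S$-module on the cells, with $c$ in homological degree $\dim c$ and multidegree $\m_c$, and with differential
\[\partial c=\sum_{c'}[c:c']\,\frac{\m_c}{\m_{c'}}\,c',\]
where $[c:c']$ is the incidence number. If this is a (minimal) free resolution of a monomial ideal $M$, through the map sending each vertex to its label, we say that $X$ {\bf supports} it, and that $M$ has a {\bf (minimal) cellular resolution}.
\end{definition}

The strand of multidegree $\bu$ is the cellular chain complex of $X_{\leq\bu}$ over $\KK$. Hence $X$ supports a resolution of $M$ if and only if $X_{\leq\bu}$ is empty for $\bu\notin M$ and acyclic over $\KK$ for $\bu\in M$ (see \cite{BS,BW}). The resolution is minimal if and only if, for all $i$ and $\bu$, the number of $i$-cells labeled $\bu$ is the multigraded Betti number $\beta_{i,\bu}(M)$. In that case the label of a cell $c$ of positive dimension is automatically the lcm of the labels of the cells occurring in $\partial c$. Otherwise $\partial c$ would be a variable times a cycle, and so not a minimal syzygy.

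For $\sigma\subseteq[n]=\{1,\ldots,n\}$ write $x_\sigma=\prod_{i\in\sigma}x_i$. The {\bf upper Koszul complex} of $M$ at a monomial $\bu\in M$ is
\[\Delta^{\bu}(M)=\{\sigma\subseteq\supp\bu\colon \bu/x_\sigma\in M\}.\]
It is a cone unless $\bu$ divides the lcm of the minimal generators of $M$. By \cite[Theorem~1.34]{MS},
\begin{equation}\label{e:hochster}
\beta_{i,\bu}(M)=\dim_\KK\widetilde H_{i-1}(\Delta^\bu(M);\KK).
\end{equation}

For a monomial $\m\in M$, the {\bf restriction} $M^{\leq\m}$ is the ideal generated by the monomials of $M$ that divide $\m$ (see~\cite{HHZ}). For example, the $k$-th {\bf squarefree power} of $Q$ is $(Q^k)^{\leq x_{[n]}}$. The acyclicity criterion above has the following consequence.

\begin{lemma}\label{l:restrict}
If $M$ has a minimal cellular resolution and $M^{\leq\m}=\m'M'$ for a monomial $\m'$ and a monomial ideal $M'$, then $M'$ has a minimal cellular resolution.
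\end{lemma}

\begin{proof}
If $X$ supports a minimal resolution of $M$, then $X_{\leq\m}$ supports a minimal resolution of $M^{\leq\m}$, because $(X_{\leq\m})_{\leq\bu}=X_{\leq\gcd(\m,\bu)}$. Its labels lie in $\m'M'$; divide them by $\m'$.
\end{proof}

\subsection{Graphs and matchings}
Let $G$ be a graph with vertex set $V$. When the vertices are variables, the {\bf edge ideal} $I(G)$ is generated by the products of adjacent vertices, and the {\bf cover ideal} by the products of the vertices in the vertex covers. We write $N(v)$ for the set of neighbors of $v$, and $\nu(G)$ for the largest size of a matching. A set $\sigma\subseteq V$ is {\bf removable} if $G-\sigma$ has a perfect matching; in particular $V$ is removable.

The subsets of $V$ that are covered by some matching are the independent sets of a matroid~\cite{EF}. In particular, the vertices of any matching are all covered by some maximum matching.

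The {\bf Tutte matrix} of $G$ is the skew-symmetric $V\times V$ matrix $T$ in which $T_{xy}=-T_{yx}$ is an indeterminate for each edge $xy$, distinct edges receive distinct indeterminates, and all other entries are $0$. Tutte~\cite{Tut} showed that a principal submatrix $T[U]$ is nonsingular if and only if the induced subgraph $G[U]$ has a perfect matching.

We also use Tucker's pivot formula \cite{Tuc,Ts}. Let $T$ be a square matrix with an invertible principal submatrix $T_{11}=T[W]$, and set
\[T=\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix},\qquad
B=\begin{pmatrix}T_{11}^{-1}&-T_{11}^{-1}T_{12}\\T_{21}T_{11}^{-1}&T_{22}-T_{21}T_{11}^{-1}T_{12}\end{pmatrix}.\]
Then, with $\triangle$ denoting symmetric difference, every set $U$ of indices satisfies
\begin{equation}\label{e:tucker}
\det B[U]=\det T[W\triangle U]\,/\det T[W].
\end{equation}

\section{Attaching cells and fundamental groups}\label{s:attach}

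For a monomial ideal $M$ and a monomial $\bu\in M$, put
\[d_\bu(M)=w\bigl(\Pi(\Delta^\bu(M))\bigr)-\beta_{2,\bu}(M).\]

\begin{theorem}[{\bf Nearly minimal cellular resolutions}]\label{t:near}
Every monomial ideal $M\subseteq S$ has a free resolution supported on a labeled CW-complex $X$ such that, for each monomial $\bu\in M$, the subcomplex $X_{\leq\bu}$ is simply connected and the number of $i$-cells labeled $\bu$ is
\[\begin{cases}\beta_{i,\bu}(M)+d_\bu(M)&\text{if } i\in\{2,3\},\\ \beta_{i,\bu}(M)&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
All homology is over $\KK$. Let $\ell$ be the lcm of the minimal generators of $M$. We go through the monomials $\bu\in M$ dividing $\ell$ in order of nondecreasing degree. At each step we add cells labeled $\bu$ so as to make $X_{\leq\bu}$ simply connected and acyclic. This does not change $X_{\leq\bu'}$ for earlier $\bu'$. It is enough to treat the divisors of $\ell$: for any monomial $\bu$ we will have $X_{\leq\bu}=X_{\leq\gcd(\bu,\ell)}$, and $\bu\in M$ if and only if $\gcd(\bu,\ell)\in M$.

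Suppose that we have reached $\bu$, and let
\[Y=\bigcup_{i\in\supp\bu}X_{\leq\bu/x_i}.\]
The intersection of the subcomplexes indexed by a nonempty set $\sigma$ is $X_{\leq\bu/x_\sigma}$. It is simply connected and acyclic if $\bu/x_\sigma\in M$, and empty otherwise. So the nerve of the cover is $\Delta^\bu(M)$. Write $\beta_i=\beta_{i,\bu}(M)$ and $\Pi=\Pi(\Delta^\bu(M))$. Lemma~\ref{l:nerve} and \eqref{e:hochster} give
\[\Pi(Y)\cong\Pi\qand\dim\widetilde H_{i-1}(Y)=\beta_i\ \text{ for all } i.\]

If $Y$ is empty, then $\bu$ is a minimal generator of $M$, and we add one vertex. Otherwise $Y$ has $\beta_1+1$ components. Join them by $\beta_1$ edges to get a connected complex $Y_1$. Then $\pi_1(Y_1)\cong\Pi$, and $H_i(Y_1)=H_i(Y)$ for $i\geq1$. Next attach $w=w(\Pi)$ cells of dimension $2$ along normal generators of $\pi_1(Y_1)$, to get a simply connected complex $Y_2$. We have $H_i(Y_2)=H_i(Y)$ for $i\geq3$, and the exact sequence
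\[0\longrightarrow H_2(Y_1)\longrightarrow H_2(Y_2)\longrightarrow\KK^{w}\longrightarrow H_1(Y_1)\longrightarrow0\]
shows that $d_\bu(M)\geq0$ and $\dim H_2(Y_2)=\beta_3+d_\bu(M)$.

Now let $j\geq2$, and suppose that $Y_j$ is simply connected, with $\widetilde H_i(Y_j)=0$ for $i<j$ and $H_i(Y_j)=H_i(Y)$ for $i>j$. By Lemma~\ref{l:hurewicz} and cellular approximation, a basis of $H_j(Y_j)$ is represented by maps from the $j$-sphere to the $j$-skeleton of $Y_j$. Attach $(j+1)$-cells along these maps to get $Y_{j+1}$. The connecting map $H_{j+1}(Y_{j+1},Y_j)\to H_j(Y_j)$ is an isomorphism. So $H_j(Y_{j+1})=0$, while the fundamental group and all other homology groups are unchanged. This step uses $\beta_3+d_\bu(M)$ cells if $j=2$, and $\beta_{j+1}$ cells if $j\geq3$.

After finitely many steps we reach a simply connected acyclic complex. We give all the new cells the label $\bu$. They are attached only to cells whose labels divide $\bu$, so $X$ remains a labeled CW-complex.
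\end{proof}

\begin{definition}
A monomial ideal $M$ has {\bf property (F)} if $\Pi(\Delta^\bu(M))$ is a free group for every monomial $\bu\in M$. This does not depend on $\KK$.
\end{definition}

\begin{corollary}\label{c:F}
An ideal with property {\rm(F)} has a minimal cellular resolution over every field.
\end{corollary}

\begin{proof}
If $\Pi(\Delta^\bu(M))$ is free of rank $r$, then its weight is $r$, and so is $\dim H_1(\Delta^\bu(M);\KK)$. Hence $d_\bu(M)=0$.
\end{proof}

\begin{example}\label{ex:rp2}
Let $M$ be generated by the ten cubics $x_{[6]\ssm F}$, where $F$ runs over the triangles of the six-vertex real projective plane. For $\bu=x_{[6]}$ the complex $\Delta^\bu(M)$ is this plane, and its group $\ZZ/2$ has weight $1$. The other upper Koszul complexes are spheres or cones. The complex of Theorem~\ref{t:near} has $10,15,7,1$ cells in dimensions $0,1,2,3$, and is minimal exactly in characteristic $2$. In the other characteristics the Betti numbers are $10,15,6$, and the dual cell decomposition of the plane supports the minimal resolution. So property (F) is not a necessary condition.
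\end{example}

\begin{lemma}[{\bf Restrictions and Artinian reductions}]\label{l:artinian}
If $M$ has property {\rm(F)}, then so do $M^{\leq\m}$ and $M+(x_i^e)$, for all monomials $\m\in M$, all $i\in[n]$ and all $e\geq1$.
\end{lemma}

\begin{proof}
The complex $\Delta^\bu(M^{\leq\m})$ equals $\Delta^\bu(M)$ if $\bu\mid\m$, and is a cone otherwise.

Let $\Delta=\Delta^\bu(M+(x_i^e))$, and let $b$ be the exponent of $x_i$ in $\bu$. If $b<e$, then $\Delta=\Delta^\bu(M)$. If $b\geq e$, then $\tau=\supp\bu\ssm\{i\}$ is a face of $\Delta$. If $i$ lies on no edge of $\Delta$, every component of $\Delta$ is a simplex. Otherwise $\Delta$ is the union of the simplex $\tau$ and the cone over the link of $i$. Collapsing $\tau$ shows that $\Delta$ is homotopy equivalent to the suspension of this link, and a suspension has free fundamental group.
\end{proof}

\subsection{The Main Question}
By Corollary~\ref{c:F} and Lemma~\ref{l:artinian}, the Main Theorem follows from a positive answer to the next question, in which the field no longer appears.

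\begin{question}[{\bf Free fundamental groups}]\label{q:main}
Let $Q$ be generated by monomials of degree two. Does $Q^k$ have property (F) for every $k\geq1$?
\end{question}

This is a question about matchings. For a graph $G$ on $V$ and $1\leq k\leq\nu(G)$, let
\[\Delta_k(G)=\{\sigma\subseteq V\colon\nu(G-\sigma)\geq k\}.\]
The facets of $\Delta_k(G)$ are the removable sets of size $|V|-2k$. To pass from powers to matchings we use the familiar device of duplicating vertices (see~\cite{MMV}).

\begin{lemma}\label{l:retract}
Let $Q$ be generated by monomials of degree two, and let $\bu\in Q^k$ be a monomial. Then $\Delta^\bu(Q^k)$ is a retract of $\Delta_k(G)$ for some graph $G$ with $\deg\bu$ vertices.
\end{lemma}

\begin{proof}
Write $\bu=x_1^{b_1}\cdots x_n^{b_n}$. Let $G$ have the vertices $(i,s)$ with $1\leq s\leq b_i$, and join distinct vertices $(i,s)$ and $(j,s')$ when $x_ix_j\in Q$; here $i=j$ is allowed. For a set $\sigma$ of vertices put $x^\sigma=\prod_{(i,s)\in\sigma}x_i$. Then $\nu(G-\sigma)\geq k$ if and only if $\bu/x^\sigma\in Q^k$. Hence $i\mapsto(i,1)$ is a simplicial map $\Delta^\bu(Q^k)\to\Delta_k(G)$. Its left inverse $\rho\colon(i,s)\mapsto i$ is also simplicial, since $x_{\rho(\sigma)}$ divides $x^\sigma$.
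\end{proof}

\section{Graphs with a near-perfect matching}\label{s:near-perfect}

The difficult case of $\Delta_k(G)$ is $\nu(G)=k+1$ and $|V|=2k+3$. The complex is then two-dimensional, and we have to exclude $2$-torsion like that of Example~\ref{ex:rp2}. The following notation is in force throughout this section.

\begin{setup}[{\bf Rooted graphs}]\label{n:setup}
Let $G$ be a graph on a vertex set $V$ of odd size at least $3$, such that
\[D=\{x\in V\colon\{x\}\text{ is removable}\}\]
is nonempty. Let $\Delta=\Delta(G)$ be the complex whose facets are the removable triples; we call them {\bf triangles}. Choose a {\bf root} $v\in D$, and put $W=V\ssm\{v\}$.
\begin{itemize}
\item $H$ is the graph on $W$ whose edges are the pairs $xy$ with $\{v,x,y\}$ removable. Any perfect matching of $G-v$ lies in $H$, so $vx\in\Delta$ for all $x\in W$.
\item $E$ is the set of edges of $\Delta$ that lie in $W$ and are not in $H$.
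\item $T$ is the Tutte matrix of $G$, and $t_a=T_{va}$ for $a\in N(v)$.
\item $L$ is the field generated over $\QQ$ by the entries of $T[W]$.
\item $A=T[W]^{-1}$. This is a skew-symmetric matrix over $L$.
\item For $x\in W$, we set $\lambda_x=\sum_{a\in N(v)}t_aA_{ax}$. This is a linear form over $L$ in the indeterminates $t_a$.
\end{itemize}
\end{setup}

\begin{lemma}\label{l:pfaffian}
Let $x,y,z\in W$ be distinct. Then
\begin{itemize}
\item[\rm(i)] $xy\in H$ if and only if $A_{xy}\neq0$;
\item[\rm(ii)] $x\in D$ if and only if $\lambda_x\neq0$;
\item[\rm(iii)] $xyz$ is a triangle if and only if $\lambda_xA_{yz}+\lambda_yA_{zx}+\lambda_zA_{xy}\neq0$;
\item[\rm(iv)] every triangle contains an edge of $H$, and if $xyz$ is a triangle with $xz,yz\in E$, then $z\in D$;
\item[\rm(v)] every edge in $E$ has an endpoint in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $B$ of \eqref{e:tucker} is skew-symmetric, with $B_{xy}=A_{xy}$ and $B_{vx}=\lambda_x$. For $U=\{x,y\}$, $\{v,x\}$ and $\{v,x,y,z\}$, the determinant of $B[U]$ is the square of the expression in (i), (ii) and (iii), respectively. The complement of $W\triangle U$ in $V$ is $\{v,x,y\}$, $\{x\}$ and $\{x,y,z\}$, respectively. So (i)--(iii) follow from Tutte's criterion, and they imply (iv). An edge $xy\in E$ lies in a triangle $xyz$, and $z\neq v$ because $xy\notin H$. As $A_{xy}=0$, part (iii) shows that $\lambda_x$ and $\lambda_y$ are not both zero. This gives (v).
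\end{proof}

The next definition is modeled on the edge classes in Gallai's theory of transitive orientations~\cite{Ga}.

\begin{definition}
Two edges $xz,yz\in E$ are {\bf linked} if $xyz$ is a triangle; then $xy\in H$ and $z\in D$ by Lemma~\ref{l:pfaffian}(iv). A {\bf class} is an equivalence class of the equivalence relation on $E$ generated by linking. A class $C$ is
\begin{itemize}
\item {\bf essential} if no triangle contains exactly one edge of $C$;
\item {\bf orientable} if its edges can be directed so that any two linked edges $xz,yz$ both point towards $z$ or both point away from $z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:classes}
The group $\pi_1(\Delta)$ is a free product with one factor for each essential class. The factor is $\ZZ$ if the class is orientable, and $\ZZ/2$ otherwise.
\end{lemma}

\begin{proof}
We use \eqref{e:edgepath}. The triangles through $v$ say that $g_{xy}=1$ for $xy\in H$, which leaves the generators belonging to $E$. Any other triangle has at most two edges in $E$. If it has two, say $xz$ and $yz$, its relation is $g_{xz}=g_{yz}$. If it has one, its relation kills the generator of that edge. So every relation involves a single class, and $\pi_1(\Delta)$ is a free product over the classes. Within a class all generators are equal to one generator $g$ or to $g^{-1}$. If the class is not essential, then $g=1$. If it is essential, the only relation that can remain is $g=g^{-1}$, and this occurs exactly when the class is not orientable.
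\end{proof}

\begin{example}[{\bf Odd cycles}]\label{ex:cycle}
Let $G$ be the cycle with consecutive vertices $v,1,2,\ldots,2r$. For $x<y$ we have $xy\in H$ if and only if $x$ is odd and $y$ is even. A triple $x<y<z$ is a triangle if and only if $y-x$ and $z-y$ are odd. In that case $x$ and $z$ have the same parity, so $xz\in E$. Hence the common vertex of two linked edges is the smallest or the largest vertex of their triangle. Directing each edge from its smaller end to its larger end shows that every class is orientable.

For $r=2$ we have $H=\{12,14,34\}$, and $E=\{13,23,24\}$ is a single essential class. Indeed, $\Delta$ is then a M\"obius band.
\end{example}

We shall see that essential classes come only from odd cycles and from cut vertices. A {\bf cocycle} is a set of edges of $\Delta$ that contains an even number of the edges of each triangle. It is {\bf rooted at $v$} if none of its edges contains $v$. A cocycle rooted at $v$ is contained in $E$, and every essential class is a cocycle rooted at $v$.

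\begin{lemma}\label{l:cocycle}
Let $C$ be a cocycle rooted at $v$, and suppose that $G-v$ is connected.
\begin{itemize}
\item[\rm(i)] If $xy\in C$ and $w\in W\ssm\{x,y\}$ satisfies $wx,wy\notin C$, then
\[\lambda_xA_{wy}=\lambda_yA_{wx}.\]
\item[\rm(ii)] Let $\mu$ be the vector $(\lambda_x)_{x\in W}$, or the row $(A_{ax})_{x\in W}$ for some $a\in N(v)$. Let $P$ be a nonempty subset of $\supp\mu$, and let
\[P^*=\{y\in W\colon xy\in C\text{ for all }x\in P\}.\]
If $P^*$ is nonempty, then it meets $\supp\mu$.
\item[\rm(iii)] If $a\in N(v)$ and $ay\in C$, then $\lambda_y\in L\lambda_a$ and $a\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The triple $xyw$ contains exactly one edge of $C$, so it is not a triangle. Now use Lemma~\ref{l:pfaffian}(iii) and $A_{xy}=0$.

(ii) Comparing coefficients of $t_a$ shows that (i) holds with $\mu$ in place of $\lambda$. Suppose that $P^*$ is nonempty and that $\mu$ vanishes on it. Let $y\in P^*$ and $wy\in H$, so that $wy\notin C$. For $x\in P$ we have $xy\in C$, and hence $w\neq x$. If $wx\notin C$, then
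\[0\neq\mu_xA_{wy}=\mu_yA_{wx}=0.\]
So $wx\in C$ for all $x\in P$, that is, $w\in P^*$. Thus $P^*$ is a nonempty union of components of $H$, and it is disjoint from $P$. Then $A$ is block diagonal with two blocks, and so is its inverse $T[W]$. This contradicts the connectedness of $G-v$.

(iii) Apply (ii) with $\mu$ the row of $a$ and $P=\supp\mu$, which is the set of $H$-neighbors of $a$. No vertex of $P$ lies in $P^*$, since $C$ has no loops. So $P^*$ is empty, and there is $w$ with $wa\in H$ and $wy\notin C$. We have $w\neq y$ and $wa\notin C$, since $C$ and $H$ are disjoint. By (i), $\lambda_yA_{wa}=\lambda_aA_{wy}$, where $A_{wa}\neq0$. So $\lambda_y\in L\lambda_a$. If $a\notin D$, then $\lambda_a=\lambda_y=0$, contrary to Lemma~\ref{l:pfaffian}(v).
\end{proof}

\begin{lemma}[{\bf Essential classes cover all vertices}]\label{l:span}
Suppose that $G-y$ is connected for every $y\in D$. Then the edges of any essential class $C$ cover $W$.
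\end{lemma}

\begin{proof}
Let $X\subseteq W$ be the set of vertices covered by $C$, and let $Y=V\ssm X$.

\emph{Step 1: some vertex $z$ meets all edges of $G$ between $X$ and $Y$.} Every edge of $C$ meets $D$, and linked edges share a vertex of $D$. So $X\cap D$ is nonempty, and the edges of $C$ inside $X\cap D$ form a connected graph on $X\cap D$. Let $\varepsilon_x$ denote the standard basis vectors indexed by $W$, and for $xy\in C$ put
\[\eta=\lambda_y\varepsilon_x-\lambda_x\varepsilon_y\qand\xi=A\eta.\]
A spanning tree on $X\cap D$ gives $|X\cap D|-1$ independent vectors $\eta$. An edge of $C$ at a vertex $x\in X\ssm D$ gives a nonzero multiple of $\varepsilon_x$. So the vectors $\xi$ span a space of dimension at least $|X|-1$ over $L(t_a\colon a\in N(v))$.

By Lemma~\ref{l:cocycle}(i), each $\xi$ is supported on $X$. The vector $T[W]\xi=\eta$ vanishes on $W\ssm X$, and
\[\sum_{a\in W}T_{va}\xi_a=\lambda_y\lambda_x-\lambda_x\lambda_y=0.\]
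Hence the submatrix of $T$ with rows $Y$ and columns $X$ annihilates every $\xi$, and its rank is at most $1$. Two disjoint edges between $X$ and $Y$ would give a nonzero $2\times2$ minor. In a bipartite graph without two disjoint edges some vertex meets all edges, so Step~1 follows.

\emph{Step 2: the position of $z$.} From now on suppose that $X\neq W$. Then $|X|,|Y|\geq2$. The sets $X'=X\ssm\{z\}$ and $Y'=Y\ssm\{z\}$ are nonempty, with no edge of $G$ between them. By hypothesis $z\notin D$. Hence $v\in Y'$ and $X\cap D\subseteq X'$. Let $x\in X\cap D$ be arbitrary.

The sizes of $X'$ and $Y'$ have the same parity. If they were even, a perfect matching of $G-v$ would contain a perfect matching of $G[X']$, and a perfect matching of $G-x$ would contain one of $G[Y']$. This would give $z\in D$. So both sizes are odd. Then a perfect matching of $G-v$ matches $z$ with a vertex $v'\in X'$, and it contains perfect matchings on
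\[X'\ssm\{v'\}\qand Y'\ssm\{v\}.\]
A perfect matching of $G-x$ consists of perfect matchings on
\[X'\ssm\{x\}\qand Y'\cup\{z\}.\]
Recombining these four matchings shows that $v'\in D$ and that $zx\in H$. The latter holds for every $x\in X\cap D$. Since $z\notin D$, Lemma~\ref{l:pfaffian}(v) now shows that no edge of $C$ contains $z$.

\emph{Step 3: moving the root to $v'$.} Let $R=\{y\colon v'y\in C\}$. It is nonempty because $v'\in X$. By Lemma~\ref{l:cocycle}(ii), with $\mu=\lambda$ and $P=\{v'\}$, it contains a vertex $y\in X\cap D$. Let $C'$ be the symmetric difference of $C$ and the set of edges of $\Delta$ with exactly one end in $R$. Then $C'$ is a cocycle rooted at $v'$. The pair $zy$ is in $H$, so it is an edge of $\Delta$ outside $C$. As $y\in R$ and $z\notin R$, we get $zy\in C'$. But $z$ is a neighbor of $v'$ in $G$. So Lemma~\ref{l:cocycle}(iii), applied to the root $v'$ and the cocycle $C'$, gives $z\in D$. This is a contradiction.
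\end{proof}

\begin{proposition}\label{p:cycle}
Suppose that $G-y$ is connected for every $y\in D$. Then $\Delta(G)$ is simply connected, or $G$ is an odd cycle.
\end{proposition}

\begin{proof}
Suppose that $\Delta(G)$ is not simply connected, and let $v\in D$ be any root. By Lemma~\ref{l:classes} there is an essential class $C$, and by Lemma~\ref{l:span} it covers $W$. Some $\lambda_x$ is nonzero by Lemma~\ref{l:pfaffian}(v), so $v$ has a neighbor and $G$ is connected. Lemma~\ref{l:cocycle}(iii) gives $N(v)\subseteq D$. As $v\in D$ was arbitrary, $D=V$.

We claim that $v$ has degree at most $2$. All the forms $\lambda_x$ are now nonzero. Call $x,y\in W$ \emph{parallel} if $L\lambda_x=L\lambda_y$, and let $P$ be a parallelism class. Choose $a\in N(v)$ such that $t_a$ occurs in the forms $\lambda_x$ with $x\in P$. Thus $A_{ax}\neq0$ and $ax\in H$ for all $x\in P$. Let $xy\in C$ with $x\in P$; note that $y\neq a$. If $ay\in C$, then $y$ is parallel to $a$, by Lemma~\ref{l:cocycle}(iii). If $ay\notin C$, then $\lambda_yA_{ax}=\lambda_xA_{ay}$ by Lemma~\ref{l:cocycle}(i), so $y\in P$.

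Thus $C$ joins each parallelism class to at most one other. Since $C$ is a connected graph on $W$, there are at most two parallelism classes. So the matrix $(A_{ax})$, with $a\in N(v)$ and $x\in W$, has rank at most $2$. Its rows are independent because $A$ is invertible, and the claim follows.

Every vertex can serve as the root, so $G$ is connected with all degrees at most $2$. It has no cut vertex, since $D=V$. Hence it is a cycle.
\end{proof}

\begin{theorem}\label{t:triples}
For $G$ as in Setup~\ref{n:setup}, the group $\pi_1(\Delta(G))$ is free.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:classes}, for any choice of root, the assertion is equivalent to the orientability of all essential classes. We use induction on $|V|$. If $G-y$ is connected for all $y\in D$, we are done by Proposition~\ref{p:cycle} and Example~\ref{ex:cycle}.

Otherwise choose the root $v$ so that $W$ is the disjoint union of nonempty sets $W_1,W_2$ with no edge of $G$ between them. Each $G[W_i]$ has a perfect matching, so $G_i=G[W_i\cup\{v\}]$ satisfies Setup~\ref{n:setup} with root $v$. By parity, a triple of vertices of $G_i$ is removable in $G$ if and only if it is removable in $G_i$, and $H$ has no edge between $W_1$ and $W_2$. So if $xz$ and $yz$ are linked, then $x$ and $y$ lie in the same $W_i$.

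It follows that an essential class either lies inside one $W_i$ or consists of edges between $W_1$ and $W_2$. In the first case it is an essential class of $G_i$, and it is orientable by induction. In the second case we direct all its edges from $W_1$ to $W_2$.
\end{proof}

\section{(Artinian reductions of) powers of edge ideals}\label{s:main}

We can now treat all the complexes $\Delta_k(G)$.

\begin{theorem}\label{t:free}
Let $G$ be a graph on $V$ and $1\leq k\leq\nu(G)$. Then $\Pi(\Delta_k(G))$ is free. If $|V|\geq2k+5$, then $\Delta_k(G)$ is simply connected.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta_k(G)$ and
\[j=\nu(G)-k,\qquad\delta=|V|-2\nu(G),\qquad\text{so that}\quad|V|-2k=2j+\delta.\]
Let $\Delta'=\Delta_{\nu(G)}(G)$, and let $D$ be its vertex set. The facets of $\Delta'$ are the complements of the bases of the matching matroid. So $\Delta'$ is the independence complex of a matroid of rank $\delta$, and it is $(\delta-2)$-connected~\cite{Bj1}. Deleting a vertex lowers $\nu$ by at most one, and therefore
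\begin{equation}\label{e:add}
\tau\cup\sigma\in\Delta\quad\text{whenever }\tau\in\Delta'\text{ and }|\sigma|\leq j.
\end{equation}

\emph{Case $j\geq3$.} Every triple is a face, so $\Delta$ is simply connected.

\emph{Case $j=2$.} Every pair is a face. If $\delta\geq1$, choose $v\in D$. All triples through $v$ are faces by \eqref{e:add}, so $\Delta$ is simply connected by \eqref{e:edgepath}.

Suppose that $\delta=0$, and let $H$ be the graph on $V$ formed by the removable pairs. We claim that a triple $\{a,b,c\}$ is a face if and only if it contains an edge of $H$. Sufficiency is clear. Conversely, a matching of size $k$ that misses $a,b,c$ misses exactly one more vertex $d$. Its symmetric difference with a perfect matching contains an augmenting path from $d$ to one of $a,b,c$. Augmenting along this path shows that the other two form a removable pair.

Now use \eqref{e:edgepath} with any vertex $v$. The triangle relations are $g_{xy}g_{yz}=g_{xz}$ for $xy\in H$ and $z\in V$. Taking $z=v$ gives $g_{xy}=1$, so they are equivalent to $g_{xz}=g_{yz}$ for $xy\in H$ and $z\in V$. In other words, they say that $g_{xz}$ depends only on the components of $H$ containing $x$ and $z$. Hence $\pi_1(\Delta)$ is free, with one generator for each unordered pair of distinct components not containing $v$.

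\emph{Case $j=1$.} If $\delta=0$, then $\Delta$ is a graph. If $\delta=1$, then $\Delta=\Delta(G)$ and Theorem~\ref{t:triples} applies.

Suppose that $\delta\geq2$, and use \eqref{e:edgepath} with $v\in D$, as \eqref{e:add} allows. For an edge $ab$ of $\Delta'$ and any $x\in V$, we have $\{a,b,x\}\in\Delta$. As above, this gives $g_{ab}=1$ and $g_{ax}=g_{bx}$. Since $\Delta'$ is connected, $g_{ax}=g_{vx}=1$ for all $a\in D$ and $x\in V$. Finally let $xy$ be any edge of $\Delta$, and take a matching of size $k$ that misses $x$ and $y$. Its vertices are covered by a maximum matching, so it also misses some $a\in D$. Then $\{a,x,y\}\in\Delta$ and $g_{xy}=g_{xa}g_{ay}=1$. So $\Delta$ is simply connected.

\emph{Case $j=0$.} Here $\Delta=\Delta'$. It has dimension at most $1$ if $\delta\leq2$, and it is simply connected if $\delta\geq3$.

In all cases $\Pi(\Delta)$ is free, and $\Delta$ is simply connected whenever $2j+\delta\geq5$.
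\end{proof}

This answers Question~\ref{q:main}, and our main result follows.

\begin{theorem}[{\bf Main Theorem}]\label{t:main}
Let $Q\subseteq S=\KK[x_1,\ldots,x_n]$ be generated by monomials of degree two, and let $k,e_1,\ldots,e_n$ be positive integers. Let $J$ be $Q^k$ or any restriction $(Q^k)^{\leq\m}$, and let $I=J+(x_1^{e_1},\ldots,x_n^{e_n})$. Then $I$ and $J$ have property {\rm(F)}. Consequently, for every field $\KK$, each of them has a minimal cellular resolution.
\end{theorem}

\begin{proof}
Let $\bu\in Q^k$ be a monomial. By Lemma~\ref{l:retract}, the fundamental group of each component of $\Delta^\bu(Q^k)$ embeds in that of a component of some $\Delta_k(G)$. The latter group is free by Theorem~\ref{t:free}, and subgroups of free groups are free. So $Q^k$ has property (F). By Lemma~\ref{l:artinian} so does $J$, and, adding the pure powers one at a time, so does $I$. Now apply Corollary~\ref{c:F}.
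\end{proof}

\section{Cover ideals, cubic ideals and symbolic powers}\label{s:negative}

For a simplicial complex $\Sigma$ on $[n]$, let
\[M_\Sigma=(x_{[n]\ssm\sigma}\colon\sigma\in\Sigma).\]
If $\Sigma$ is a flag complex, for example a barycentric subdivision, then $M_\Sigma$ is the cover ideal of the graph formed by the non-edges of $\Sigma$. By a {\bf homology $d$-sphere} we mean a closed combinatorial $d$-manifold with the integral homology of the $d$-sphere.

\begin{proposition}\label{p:sphere}
Let $\Sigma$ be a homology $d$-sphere with $d\geq3$. Then $M_\Sigma$ has a linear resolution, and
\begin{itemize}
\item[\rm(i)] if $\pi_1(\Sigma)$ is trivial, then $M_\Sigma$ has property {\rm(F)};
\item[\rm(ii)] if $\pi_1(\Sigma)$ is infinite, then $M_\Sigma$ has no minimal cellular resolution over any field.
\end{itemize}
\end{proposition}

\begin{proof}
The squarefree monomials in $M_\Sigma$ are the $\bu=x_{[n]\ssm\sigma}$ with $\sigma\in\Sigma$, and $\Delta^\bu(M_\Sigma)$ is the link of $\sigma$. This is a sphere of dimension $d-|\sigma|$ if $\sigma\neq\varnothing$, and it is $\Sigma$ if $\sigma=\varnothing$. The other upper Koszul complexes are cones. This proves (i). By \eqref{e:hochster}, the minimal resolution has one basis element for each $\sigma\in\Sigma$, of multidegree $x_{[n]\ssm\sigma}$ and homological degree $d+1-|\sigma|$. So it is linear.

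Suppose that $X$ supports this resolution. Then $X=X_{\leq x_{[n]}}$ is acyclic over $\KK$, and it is obtained from
\[Y=\bigcup_{i\in[n]}X_{\leq x_{[n]}/x_i}\]
by attaching one $(d+1)$-cell, along a map $\varphi$ from the $d$-sphere to $Y$. The nonempty intersections in this cover are acyclic over $\KK$, and its nerve is $\Sigma$. By Lemma~\ref{l:nerve}, some map $f\colon Y\to\Sigma$ induces an isomorphism on homology over $\KK$. As $X$ is acyclic, the class of $\varphi$ spans $H_d(Y;\KK)\cong\KK$. Hence $f\circ\varphi$ is nonzero on $H_d(-;\KK)$.

On the other hand, $f\circ\varphi$ factors through the universal cover of $\Sigma$. If $\pi_1(\Sigma)$ is infinite, this cover is a connected noncompact $d$-manifold, and its $d$-th homology vanishes. This proves (ii).
\end{proof}

We use a theorem of S.~P.~Novikov (see \cite{VKF,CL}): no algorithm decides whether a given closed combinatorial $5$-manifold is homeomorphic to the $5$-sphere.

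\begin{theorem}[{\bf Undecidability}]\label{t:undecidable}
Fix a field $\KK$. No algorithm decides, given a graph, whether its cover ideal $J$ has a minimal cellular resolution, even if $J$ is known to have a linear resolution. The corresponding problem for the Artinian reduction $I=J+(x_1^2,\ldots,x_n^2)$ is also undecidable.
\end{theorem}

\begin{proof}
We show that such an algorithm would recognize the $5$-sphere. Given a closed combinatorial $5$-manifold $N$, compute its homology. We may assume that $N$ is a homology sphere. By the generalized Poincar\'e theorem~\cite{Z}, it is then homeomorphic to the sphere if and only if $\pi_1(N)$ is trivial.

Remove an open facet from $N$, glue two copies of the result along their boundaries, and let $\Sigma$ be the barycentric subdivision. Then $\Sigma$ is a flag homology $5$-sphere with fundamental group $\pi_1(N)*\pi_1(N)$. This group is trivial if $\pi_1(N)$ is, and infinite otherwise. Let $J=M_\Sigma$, a cover ideal with a linear resolution.

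If $\pi_1(N)$ is trivial, then $J$ and $I$ have minimal cellular resolutions, by Proposition~\ref{p:sphere}(i), Lemma~\ref{l:artinian} and Corollary~\ref{c:F}. Otherwise $J$ has none, by Proposition~\ref{p:sphere}(ii). Nor does $I$, by Lemma~\ref{l:restrict}, since $I^{\leq x_{[n]}}=J$.
\end{proof}

Recall that a monomial lies in the {\bf symbolic power} $I(G)^{(k)}$ if and only if its degree in the variables of each vertex cover of $G$ is at least $k$.

\begin{theorem}[{\bf Sharpness of the Main Theorem}]\label{t:sharp}\mbox{}
\begin{itemize}
\item[\rm(i)] There are an ideal $J$ generated by squarefree monomials of degree three and an integer $k_0$ such that, for all $k\geq k_0$, the power $J^k$ has no minimal cellular resolution over any field.
\item[\rm(ii)] There are a chordal graph $G$ and an integer $k$ such that $I(G)^{(k)}$ has no minimal cellular resolution over any field.
\end{itemize}
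\end{theorem}

\begin{proof}
Let $\Sigma$ be the barycentric subdivision of a triangulated connected sum of two Poincar\'e homology $3$-spheres. It is flag, it has $n>8$ vertices, and $\pi_1(\Sigma)$ is infinite. By Proposition~\ref{p:sphere} and Lemma~\ref{l:restrict}, it suffices in each case to find a restriction that is a monomial multiple of $M_\Sigma$. The presence of unused variables is harmless, since they do not occur in the multidegrees of the minimal resolution.

(i) Let $u_1,\ldots,u_q$ be the minimal generators of $M_\Sigma$. They have degree $s=n-4$, and any two of them share a variable because $n>8$. For each $p\in[q]$ take a cycle of length $2s$ whose vertices are new variables. It has exactly two perfect matchings, each with $s$ edges. Multiply the edges of the first matching by the $s$ variables of $u_p$, one variable for each edge. Multiply the edges of the second by a further variable $y$, the same for all $p$. Let $J$ be generated by these $2qs$ cubics and by a product $h$ of three more new variables.

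Let $z$ be the product of the vertices of all the cycles, let $k\geq k_0=qs$, and put
\[\m'=z\,h^{k-k_0}\,y^{(q-1)s}\qand\m=\m'\,x_{[n]}.\]
Consider a product of $k$ generators of $J$ that divides $\m$. At most $k-k_0$ factors equal $h$. The others use pairwise disjoint edges of the cycles, so there are at most $k_0$ of them. Hence both bounds are attained, and the edges form a perfect matching of each cycle. If $P\subseteq[q]$ is the set of cycles on which the first matching is used, the product is
\[z\,h^{k-k_0}\,y^{(q-|P|)s}\prod_{p\in P}u_p.\]
This monomial divides $\m$ if and only if $|P|=1$. Therefore $(J^k)^{\leq\m}=\m'M_\Sigma$.

(ii) Let $f_1,\ldots,f_k$ be the non-edges of $\Sigma$, viewed as pairs of variables. Let $G$ have the vertices $x_1,\ldots,x_n$ and a clique $U=\{y_1,\ldots,y_k\}$, with $y_p$ joined to the two elements of $f_p$. This is a split graph, so it is chordal. The sets $U$ and $(U\ssm\{y_p\})\cup f_p$ are vertex covers, and every vertex cover contains one of them. So a squarefree monomial lies in $I(G)^{(k)}$ if and only if its support contains $U$ and meets every $f_p$. The restriction of $I(G)^{(k)}$ to the product of all the variables is therefore $y_1\cdots y_kM_\Sigma$.
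\end{proof}

We do not know whether part (i) can be achieved with $k_0=1$.

\section{Betti numbers and the ground field}\label{s:invariants}

Our results on fundamental groups also give numerical information. For edge ideals themselves, stronger independence results are due to Katzman~\cite{K}; the point of the next statement is that it covers all powers.

\begin{corollary}\label{c:betti}
For $I$ and $J$ as in Theorem~\ref{t:main}, the numbers $\beta_{2,\bu}(I)$ and $\beta_{2,\bu}(J)$ do not depend on $\KK$. Moreover $\beta_{2,\bu}(Q^k)=0$ whenever $\deg\bu>2k+4$.
\end{corollary}

\begin{proof}
If $M$ has property (F), then $\beta_{2,\bu}(M)$ is the rank of the free group $\Pi(\Delta^\bu(M))$, by \eqref{e:hochster}. If $\bu\in Q^k$ has degree at least $2k+5$, then $\Delta^\bu(Q^k)$ is a retract of a simply connected complex, by Lemma~\ref{l:retract} and Theorem~\ref{t:free}.
\end{proof}

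The higher Betti numbers may depend on the field. This is the only reason why the CW-complex may have to.

\begin{corollary}\label{c:uniform}
Let $M$ have property {\rm(F)}; for example, let $M$ be a power of an edge ideal. There is a single labeled CW-complex supporting a minimal free resolution of $M$ over every field if and only if the multigraded Betti numbers of $M$ do not depend on the field.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, by \eqref{e:hochster} and universal coefficients, the integral homology of each $\Delta^\bu(M)$ is free. Repeat the proof of Theorem~\ref{t:near} with coefficients in $\ZZ$, attaching the $2$-cells along a basis of the free group $\pi_1(Y_1)$. Then $H_2(Y_2,Y_1)\to H_1(Y_1)$ is an isomorphism, so $H_2(Y_2)=H_2(Y)$. For $j\geq2$, the complex $Y_j$ is $(j-1)$-connected and $H_j(Y_j)=H_j(Y)$ is free. By the ordinary Hurewicz theorem we can attach $(j+1)$-cells along a basis of this group. In the resulting complex every nonempty $X_{\leq\bu}$ is acyclic over $\ZZ$, hence over every field, and there are $\beta_{i,\bu}(M)$ cells of dimension $i$ labeled $\bu$.
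\end{proof}

\begin{remark}\label{r:katzman}
Katzman~\cite{K} found a graph $G$ such that $I(G)$ has different Betti numbers in characteristics $0$ and $2$. A Batzies--Welker matching in the sense of~\cite{FFGY} gives a minimal resolution over all fields at once, so $I(G)$ has no such matching. Nor can its minimal resolution in characteristic $2$ be supported on a regular CW-complex. The incidence numbers of a regular complex are $0$ and $\pm1$, and a complex that is acyclic modulo $2$ is acyclic over $\QQ$; so the same complex would support a minimal resolution over $\QQ$. Thus both the non-regular cells and the dependence on the field in Theorem~\ref{t:main} are unavoidable.
\end{remark}

\end{document}
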